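\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hI}{\hat{I}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Cat}{\mathscr{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\bas}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\title[Toroidal Grothendieck rings in all types]{Toroidal Grothendieck rings in all types:\\ cluster structures and rigidity}
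\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the toroidal Grothendieck rings of Fedele and Hernandez are toroidal cluster algebras in every untwisted type, for the categories $\Cat_\ZZ$, $\Cat^-$, $\Cat_\ell$ and $\Cat_{\mathcal Q}$, with no specialization of the parameters. The cluster monomials belong to a canonical basis, and we compute the exact number of independent parameters. We then embed these rings in a larger family and show that this family is complete: every associative algebra deforming the fusion rules of $\Cat_\ZZ$ belongs to it.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Grothendieck ring of finite-dimensional representations of a quantum affine algebra is commutative, but it has a non-commutative deformation in one parameter $t$. This deformation was constructed geometrically in \cite{N,VV}, and from a Heisenberg algebra in \cite{H}. The Heisenberg algebra carries infinitely many further parameters. Fedele and Hernandez \cite{FH} found relations among them which lead, in types $ADE$, to a flat deformation $\K_\infty$, the toroidal Grothendieck ring. Their main theorem concerns the subcategory $\Cat_1$ of \cite{HL1}: once all parameters but two are specialized, $\K_\infty(\Cat_1)$ is a toroidal cluster algebra. In \cite[\S8]{FH} they ask for an extension to the other types and to the larger categories $\Cat_\ell$ and $\Cat_{\mathcal Q}$. They also ask for toroidal $T$-systems, for a canonical basis containing the cluster monomials, and for a relation to multi-parameter quantum groups.

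The one-parameter theory is now well understood \cite{HL3,Q1,B,KKOP2,FHOO1,FHOO2,Q2,KKOP3}. For several parameters, the closest work is by Tang and Zhang \cite{TZ}. They treat $\Cat_{\mathcal Q}$ for a bipartite quiver of type $ADE$, after the two-parameter specialization. They show that the resulting ring is a graded twist of the one-parameter ring, identify it with the positive part of a multi-parameter quantum group, and prove a compatibility identity for homogeneous seeds.

In this paper the simple Lie algebra $\g$ is arbitrary and all parameters are kept. We consider the categories $\Cat_J$ attached to convex sets $J$ of spectral parameters. They include $\Cat_\ZZ$, $\Cat^-$, $\Cat_\ell$, $\Cat_1^{ob}$ and $\Cat_{\mathcal Q}$.

Our first main result (Theorem \ref{main} and Corollary \ref{mainFH}) is that $\K_\infty(\Cat_J)$ is a toroidal cluster algebra, whose cluster monomials lie in a canonical basis with positive structure constants. Apart from degenerate $J$, the number of independent parameters is an integer $r(\g)$ which does not depend on $J$ (Theorem \ref{count}). It equals $1+\lfloor n/2\rfloor$ in type $A_n$ and $5$ in type $E_8$. So even for $\Cat_1$ there are in general more parameters than the two retained in \cite{FH,TZ}. Toroidal $T$-systems and multi-parameter quantum groups are obtained as corollaries.

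One may then ask whether the Heisenberg algebra produces all possible parameters. In general it does not. Let $\varrho=\sum_i d_i$, where $(d_i)$ is the minimal symmetrizer of the Cartan matrix. The theorem above holds for a family of rings $\K_\sigma$ with $1+\binom{\varrho}{2}$ parameters. Our second main result (Theorem \ref{rigid}) is that this family cannot be enlarged. Take an associative algebra over an algebraically closed field, with a basis indexed by the simple objects of $\Cat_\ZZ$. Assume only that a structure constant is zero when the corresponding tensor product multiplicity is $0$, and non-zero when this multiplicity is $1$. Then the algebra is isomorphic to some $\K_\sigma$. No quantum torus, bar-involution or positivity is assumed.

Several ingredients are due to others. Our starting point is the observation of \cite[\S7]{FH} that, in types $ADE$, the commutation of the $A$-variables with the $Y$-variables involves a single parameter. The comparison with the one-parameter ring through a grading is the method of \cite{TZ}; related changes of quantization for cluster algebras appear in \cite{GL,Q2}. The grading group is that of the block decomposition \cite{CM,FO}. The count of compatible Poisson structures on a cluster algebra, which is the infinitesimal prototype of Theorem \ref{rigid}, is in \cite{GSV}. The deep input is the one-parameter theorem of \cite{FHOO2}, recalled as Theorem \ref{FHOO}.

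The paper is organized as follows. Section \ref{setup} fixes the conventions for seeds. In Section \ref{tori} we introduce admissible quantum tori and count their parameters. Section \ref{reps} collects the one-parameter results. The rings $\K_\sigma$ are constructed in Section \ref{rings}, and their cluster structure is established in Section \ref{cluster}. Section \ref{rigidity} contains the classification. In Section \ref{further} we indicate what remains open.

\section{Toroidal cluster algebras setup}\label{setup}

We need seeds over an arbitrary integral domain $R$. The definition below is a mild variant of those in \cite{BZ,GY,FH}.

\subsection{Seeds}
Let $P$ be a free abelian group and $\sigma:P\times P\to R^\times$ a bicharacter which is alternating, that is $\sigma(m,m)=1$. The quantum torus $\T(P,\sigma)$ is the $R$-algebra with basis $P$ and product $m*m'=\sigma(m,m')\,mm'$. It is an Ore domain, and its units are the elements of $R^\times P$.

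\begin{defi}
A \emph{toroidal seed of level} $v\in R^\times$, in a skew-field $\mathcal F$ containing $R$ in its centre, consists of a family $(X_j)_{j\in V}$ in $\mathcal F$, a subset $V^\ex\subset V$, an integer $V\times V^\ex$-matrix $\widetilde B=(b_{jk})$ and an alternating bicharacter $\sigma$ on $\ZZ^{(V)}=\bigoplus_j\ZZ e_j$, such that:
\begin{enumerate}
\item there is an embedding $\T(\ZZ^{(V)},\sigma)\to\mathcal F$, written $a\mapsto X^a$, with $X^{e_j}=X_j$;
\item the principal part of $\widetilde B$ is skew-symmetric, the columns $b_k$ have finite support, and $\sigma(b_k,e_j)=v^{\delta_{jk}}$.
\end{enumerate}
\end{defi}

Mutation at $k\in V^\ex$ changes $\widetilde B$ by the usual rule, substitutes $-e_k+[b_k]_+$ for $e_k$ in $\sigma$, and replaces $X_k$ by the element $X_k'$ defined by
\begin{equation}\label{mutation}
X_k*X_k'=\sigma(e_k,[b_k]_+)\,X^{[b_k]_+}+\sigma(e_k,[-b_k]_+)\,X^{[-b_k]_+}.
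\end{equation}
Here $[\,\cdot\,]_+$ is the positive part, taken coordinatewise. The toroidal cluster algebra is the $R$-algebra generated by the variables of all seeds reached by finitely many mutations. Frozen variables are not inverted. The cluster monomials are the $X^a$ with $a\geq0$, in all these seeds.

\begin{rem}\label{FHseed}
Let $R=\ZZ[\tau_1^{\pm1/2},\dots,\tau_r^{\pm1/2}]$ and $v=(\tau_1\cdots\tau_r)^{1/2}$, and suppose that $\sigma=\prod_a\tau_a^{\Lambda_a/2}$. Then $\widetilde B^T\Lambda_a=(\mathrm{Id}\mid0)$ for each $a$, and we recover the toroidal seeds of \cite[\S2]{FH}. The parameters are \emph{independent} when the $\Lambda_a$ are linearly independent. For $R=\ZZ[t^{\pm1/2}]$, $\sigma=t^{\Lambda/2}$ and $v=t$ we recover the quantum seeds of \cite{BZ} with $\widetilde B^T\Lambda=(2\,\mathrm{Id}\mid0)$.
\end{rem}

\subsection{Subseeds}
A \emph{subseed} is obtained by keeping subsets $U\subset V$ and $U^\ex\subset U\cap V^\ex$ such that $b_k$ is supported in $U$ for all $k\in U^\ex$. This condition is preserved by mutation at $k\in U^\ex$, and such a mutation commutes with passing to the subseed.

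\section{Multi-parameter quantum tori}\label{tori}

In this section we single out the quantum tori in which the Grothendieck ring will be deformed. We show that the torus of \cite{FH} is one of them in every type, and we count its parameters.

\subsection{Monomials}
Let $\g$ be a finite-dimensional complex simple Lie algebra with Cartan matrix $(c_{ij})_{i,j\in I}$. Let $d_i\in\{1,2,3\}$ be such that $d_ic_{ij}=d_jc_{ji}$ and $\min d_i=1$. Write $i\sim j$ if $c_{ij}<0$. Choose integers $\epsilon_i$ with $\epsilon_i-\epsilon_j\equiv\min(d_i,d_j) \bmod 2$ for $i\sim j$, and put
$$\hI=\{(i,p)\in I\times\ZZ\mid p\equiv\epsilon_i \bmod 2\}.$$
For $x=(i,p)$ let $x^-=(i,p-2d_i)$. The orbits of $x\mapsto x^-$ are called \emph{rows}. There are $\varrho=\sum_id_i$ of them.

Let $\M$ be the group of Laurent monomials $m=\prod_{x\in\hI}Y_x^{u_x(m)}$, and $\M^+$ the monoid of dominant monomials, for which all $u_x(m)\geq0$. For $x=(i,p)\in\hI$ set
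$$y_x=A_{i,p-d_i}^{-1}=Y_x^{-1}Y_{x^-}^{-1}\prod_{j\sim i}\ \prod_{l=1}^{-c_{ji}}Y_{j,\,p-d_i+c_{ji}+2l-1}.$$
Let $\A\subset\M$ be the subgroup generated by the $y_x$. The Nakajima order is defined by $m'\leq m$ if $m'/m$ is a product of $y_x$'s. Only finitely many dominant monomials lie below a given monomial.

The quantum Cartan matrix $C(z)$ has entries $C_{ii}(z)=z^{d_i}+z^{-d_i}$ and $C_{ij}(z)=[c_{ij}]_z$ for $i\neq j$. Let $\widetilde C(z)$ be its inverse. The matrix $G_{ji}(z)=(z^{d_j}-z^{-d_j})\widetilde C_{ji}(z)$ is symmetric. Hence
$$\bN(Y_{i,p},Y_{j,s})=G_{ji}(z)\,(z^{s-p}-z^{p-s})$$
defines an alternating bilinear form on $\M$ with values in $\QQ(z)$. These values have integral Laurent expansions at $z=0$. The coefficient of $z^a$ is the form $\mathcal N_a$ of \cite[\S\S3, 8]{FH}. We write $N=\mathcal N_0$ for the constant term.

Put $\nu_k=z^k+z^{-k}$. From $\widetilde C(z)C(z)=\mathrm{Id}$ and $C(z^{-1})=C(z)$ we get
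\begin{equation}\label{AYfull}
\bN(y_{i,p},Y_{j,s})=\delta_{ij}\,(\nu_{s-p}-\nu_{s-p+2d_i}).
\end{equation}
Taking constant terms gives
\begin{equation}\label{AY}
N(y_x,m)=2\big(u_x(m)-u_{x^-}(m)\big)\qquad(x\in\hI,\ m\in\M).
\end{equation}

\subsection{Convex sets}
Let $\preceq$ be the partial order on $\hI$ generated by $x^-\prec x$ and by $(i,p)\prec(j,p+\min(d_i,d_j))$ for $i\sim j$. Given $x$, we have $(j,s)\prec x$ for $s\ll0$ and $(j,s)\succ x$ for $s\gg0$. A variable $Y_w$ occurs in $y_x$ only if $x^-\preceq w\preceq x$.

A subset $J\subset\hI$ is \emph{convex} if $x\preceq w\preceq x'$ with $x,x'\in J$ implies $w\in J$. Let $\M_J$ be the group generated by the $Y_x$ with $x\in J$, and put
$$\M_J^+=\M_J\cap\M^+,\qquad J^\ex=\{x\in J\mid x^-\in J\}.$$
If $J$ is convex, then $y_x\in\M_J$ for $x\in J^\ex$. We call $J$ \emph{wide} if it is convex, meets every row, and $J^\ex\neq\emptyset$.

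Suppose that $J$ is convex and bounded above. For $x\in J$, let $m_x^J$ be the product of the $Y_w$ over those $w\in J$ which lie in the row of $x$ and satisfy $w\succeq x$. These monomials form a basis of $\M_J$. By \eqref{AY},
\begin{equation}\label{dual}
N(y_x,m_w^J)=2\delta_{xw}\qquad(x\in J^\ex,\ w\in J).
\end{equation}

\begin{lem}\label{lattice}
Let $J$ be convex.
\begin{enumerate}
\item The $y_x$ with $x\in J^\ex$ form a basis of $\A\cap\M_J$. If $J$ is bounded above, an element $a$ of this group is determined by the values $N(a,m)$, $m\in\M_J$.
\item If $m\in\M_J^+$, $m'\in\M^+$ and $m'\leq m$, then $m'\in\M_J^+$.
\item If $J$ meets every row, there is a subset $S\subset J$ with one element in each row such that $\M=\A\times\M_S$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a=\prod y_x^{n_x}$, and let $x$ be such that $n_x\neq0$. Choose $x''\succeq x$ maximal among the $w$ with $n_w\neq0$. Choose $x'$ with $n_{x'}\neq0$ and $(x')^-\preceq x^-$, such that $(x')^-$ is minimal among the $w^-$ with $n_w\neq0$. Then
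\begin{equation}\label{extremal}
u_{x''}(a)=-n_{x''},\qquad u_{(x')^-}(a)=-n_{x'}.
\end{equation}
In particular the $y_x$ are independent. Suppose that $a\in\M_J$, or that $a=m'/m$ as in (2), so that all $n_w\geq 0$. In both cases \eqref{extremal} forces $x''\in J$ and $(x')^-\in J$. By convexity $x\in J^\ex$. Together with \eqref{dual}, this proves (1) and (2).

For (3), take a finite subset of $J$ meeting every row. Let $D$ be the set of elements lying below one of its members, and let $S$ consist of the top element of $D$ in each row. Then $S\subset J$ by convexity. Modulo $y_x$, the variable $Y_x$ is a Laurent monomial in smaller variables, so $\M=\A\M_D$ by induction. If $x\in D$, then modulo $y_x$ the variable $Y_{x^-}$ is a Laurent monomial in larger variables indexed by $D$. So $\M=\A\M_S$.

Finally suppose that $1\neq a\in\A\cap\M_S$. Choose $x'$ as above, and then $x''\succeq x'$ as above. By \eqref{extremal}, both $(x')^-$ and $x''$ lie in $S$. Then $x'\in D$, although $(x')^-$ is the top of its row in $D$. This is a contradiction.
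\end{proof}

\subsection{Admissible tori}
\begin{defi}
An alternating bicharacter $\sigma:\M\times\M\to R^\times$ is \emph{admissible of level} $v\in R^\times$ if
$$\sigma(a,m)=v^{N(a,m)/2}\qquad\text{for all }a\in\A,\ m\in\M.$$
We then write $\Y_\sigma=\T(\M,\sigma)$.
\end{defi}

The exponent is an integer by \eqref{AY}, and $v=\sigma(y_x,Y_x)$. For $\sigma=t^{N/2}$ and $v=t$ we obtain the usual quantum torus $\Y_t$ over $\ZZ[t^{\pm1/2}]$.

\begin{prop}\label{universal}
Let $S$ be as in Lemma \ref{lattice}(3). An admissible $\sigma$ is determined by $v$ and by its restriction $\sigma_S$ to $\M_S$, and these data are arbitrary. Hence there is a universal admissible bicharacter $\sigma_{\mathrm{univ}}$, defined over a Laurent polynomial ring in $1+\binom{\varrho}{2}$ variables. If $J$ is wide, the values of an admissible $\sigma$ on $\M_J$ and on $\M$ generate the same subgroup of $R^\times$.
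\end{prop}

\begin{proof}
For $a,a'\in\A$ and $s,s'\in\M_S$ we must have
$$\sigma(as,a's')=v^{(N(a,a's')+N(s,a'))/2}\,\sigma_S(s,s'),$$
and this formula always defines an admissible bicharacter. For the last assertion, choose $S\subset J$ and use $v=\sigma(y_x,Y_x)$ with $x\in J^\ex$.
\end{proof}

\subsection{The torus of Fedele and Hernandez}
Let $\mathfrak U\subset\QQ(z)$ be the additive group of fractions $P/Q$, where $P\in\frac12\ZZ[z^{\pm1}]$, $Q\in\ZZ[z]$, $Q(0)=1$, and the zeros of $Q$ are roots of unity. Let $E$ be the group generated by the $\nu_{2k+2}-\nu_{2k}$ with $k\geq1$. The lowest terms of these generators are the $z^{-2k-2}$, with coefficient $1$, so $\mathfrak U/\frac12E$ is torsion-free. Let $R_\infty$ be its group ring, with basis elements $t_f$, and write $t_a=t_{z^a}$. Dividing by $\frac12E$ amounts to imposing the relations $\mathscr R_k$ of \cite[\S5]{FH}. We put
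$$\sigma_\infty(m,m')=t_{\bN(m,m')/2}\in R_\infty^\times .$$
In types $ADE$, $\T(\M,\sigma_\infty)$ is the torus $\Y_\infty$ of \cite{FH}, restricted to the variables which occur in $\Cat_\ZZ$. We use the same relations in all types.

In the following table $Z=z^2$, the polynomial is $\det C(z)$ up to a power of $z$, and $\Phi_k$ is the $k$-th cyclotomic polynomial. The integer $r(\g)$ is one plus the number of pairs of non-real roots of this polynomial in $Z$.
$$
\begin{array}{c|c|c|c}
\g&\det C(z)&r(\g)&\varrho\\ \hline
A_n&1+Z+\dots+Z^n&1+\lfloor n/2\rfloor&n\\
B_n&Z^{2n-1}+1&n&2n-1\\
C_n&Z^{n+1}+1&\lfloor (n+3)/2\rfloor&n+1\\
D_n&(Z+1)(Z^{n-1}+1)&\lfloor (n+1)/2\rfloor&n\\
E_6&\Phi_3\Phi_{12}&4&6\\
E_7&\Phi_2\Phi_{18}&4&7\\
E_8&\Phi_{30}&5&8\\
F_4&\Phi_{18}&4&6\\
G_2&\Phi_{12}&3&4
\end{array}
$$

\begin{thm}\label{count}
In every type, $\sigma_\infty$ is admissible of level $v=t_0(t_{-2}t_2)^{-1/2}$. Its values generate a free abelian group $\Gamma$ of rank $r(\g)$, and $v$ belongs to a basis of $\Gamma$.
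\end{thm}

\begin{proof}
In \eqref{AYfull} the indices $s-p$ and $s-p+2d_i$ are even when $i=j$. Modulo $E$, all the $\nu_{2k}$ with $k\neq0$ are equal to $\nu_2$. So
$$\bN(y_x,m)\equiv\tfrac12N(y_x,m)\,(\nu_0-\nu_2)\mod E,$$
which is the first assertion.

Let $L$ be the group generated by the values of $\bN$, and $L_0$ the subgroup generated by its values on $\A\times\M$. Since $d_i=1$ for some $i$, the group $L_0$ has the basis $(\nu_{2k}-\nu_{2k+2})_{k\geq 0}$. Thus $\Gamma\simeq L/E$, and $L_0/E$ is infinite cyclic with generator corresponding to $v$. It remains to prove that $L/L_0$ is free of rank $r(\g)-1$. It is finitely generated, because $\M/\A$ is.

The elements of $L$ are invariant under $z\mapsto z^{-1}$. They are also even. Indeed, the choice of the $\epsilon_i$ gives $C_{ji}(-z)=(-1)^{d_i+\epsilon_i+\epsilon_j}C_{ji}(z)$, and therefore $G_{ji}(-z)=(-1)^{\epsilon_i+\epsilon_j}G_{ji}(z)$. So $L\subset\QQ(\theta)$, where $\theta=\nu_2$. The elements of $L$ vanish at $z=1$ and have integral expansions, hence $L\cap\QQ[\theta]=L_0$. It follows that $L/L_0$ embeds in $\QQ(\theta)/\QQ[\theta]$, and so it is free.

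The span of $L$ is stable under multiplication by $\theta$, since
$$\theta\,(z^k-z^{-k})=(z^{k+2}-z^{-k-2})+(z^{k-2}-z^{2-k}).$$
A finitely generated $\QQ[\theta]$-submodule of $\QQ(\theta)/\QQ[\theta]$ is generated by $1/f$, where $f$ is the least common denominator of its elements. Hence the rank of $L/L_0$ is the degree of the least common denominator $f(\theta)$ of $L$.

All poles of $\widetilde C(z)$ in $\CC^\times$ are simple. Indeed, the zeros of $\det C(z)$ are simple, except at $z=\pm\sqrt{-1}$ in type $D_{2k}$. In that type $C(z)=(z+z^{-1})\mathrm{Id}-H$, with $H$ real symmetric and hence diagonalizable.

The map $z\mapsto\theta$ is ramified at the points where $z^4=1$. A pole at $\theta=\pm2$ would thus give a multiple pole in $z$, so $f(\pm2)\neq0$. Now let $\zeta$ be a zero of $\det C(z)$ with $\zeta^4\neq1$. Some entry $\widetilde C_{ji}$ has a pole at $\zeta$. We have $\zeta^{2d_j}\neq1$; in type $G_2$ this is because $\zeta^2$ has order $12$. Choosing $s-p\in\{1,2\}$, we see that $\bN(Y_{i,p},Y_{j,s})$ has a simple pole at $\zeta$. So the roots of $f$ are simple, and they are the numbers $Z+Z^{-1}$ where $Z$ is a non-real root of the polynomial in the table.
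\end{proof}

\begin{rem}
The bicharacter $\sigma_\infty$ is invariant under the shift $Y_{i,p}\mapsto Y_{i,p+2}$. The rational alternating forms on $\M$ which are proportional to $N$ on $\A\times\M$ make up the space $\QQ N\oplus\bigwedge^2((\M/\A)\otimes\QQ)^*$. The shift acts on $(\M/\A)\otimes\QQ$ with the characteristic polynomial given in the table. So the invariant forms have dimension $r(\g)$, except in type $D_{2k}$, where the double eigenvalue $-1$ contributes one more. Thus the Heisenberg algebra provides all shift-invariant parameters, with exactly one exception in type $D_{2k}$.
\end{rem}

\section{Representations and quantum Grothendieck rings}\label{reps}

We state the one-parameter results that we use, and put them in the form needed for convex sets.

\subsection{Categories}
Let $q\in\CC^\times$ not be a root of unity. Each $m\in\M^+$ labels a simple finite-dimensional module $L(m)$ over the untwisted quantum affine algebra of $\g$. Its $q$-character $\chi_q(L(m))$ is the sum of $m$ and of smaller monomials \cite{FR,FM}.

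For $J$ convex, let $\Cat_J$ be the category of modules whose composition factors are among the $L(m)$ with $m\in\M_J^+$. It is monoidal by Lemma \ref{lattice}(2). We identify its Grothendieck ring $\K(\Cat_J)$ with its image under $\chi_q$. This is the polynomial ring in the fundamental classes $\chi_q(L(Y_x))$, $x\in J$.

\begin{exa}
The set $J=\hI$ gives $\Cat_\ZZ$, and $J=\{(i,p)\in\hI\mid p\leq0\}$ gives the category $\Cat^-$ of \cite{HL3}. The windows $\{(i,p)\in\hI\mid a\leq p\leq b\}$ are convex in all types. In types $ADE$, let $\xi$ be any height function. Then $J=\{(i,\xi_i+2k)\mid0\leq k\leq\ell\}$ gives $\Cat_\ell$; the categories $\Cat_1$ and $\Cat_1^{ob}$ of \cite{FH} are of this form. The vertex set of the (twisted) Auslander--Reiten quiver of a Q-datum $\mathcal Q$ gives $\Cat_{\mathcal Q}$ \cite{HL2,FO}. For $\ell\geq1$ the sets defining $\Cat_\ell$ are wide. So are those defining $\Cat_\ZZ$, $\Cat^-$ and, if $\g\neq\mathfrak{sl}_2$, $\Cat_{\mathcal Q}$.
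\end{exa}

\subsection{Bases}
For $i\in I$, let $\K_{i,t}\subset\Y_t$ be the subalgebra generated by
\begin{equation}\label{gens}
Y_{x^-}+Y_{x^-}y_x\quad(x=(i,p)\in\hI),\qquad Y_{j,s}^{\pm1}\quad((j,s)\in\hI,\ j\neq i).
\end{equation}
The quantum Grothendieck ring is $\K_t=\bigcap_i\K_{i,t}$. An element of $\Y_t$ is \emph{$m$-pointed} if it is the sum of $m$ and of a $\ZZ[t^{\pm1}]$-combination of monomials $m'<m$. A monomial is \emph{$i$-dominant} if it contains no negative power of any $Y_{i,p}$. The bar-involution is the anti-automorphism which fixes the monomials and inverts $t^{1/2}$.

\begin{thm}\label{bases}
\begin{enumerate}
\item \cite[\S4]{H} The algebra $\K_{i,t}$ has a basis $E_{i,t}(m)$ indexed by the $i$-dominant monomials. Each $E_{i,t}(m)$ is $m$-pointed, and is a power of $t^{1/2}$ times a product of elements \eqref{gens}.
\item \cite{N,H} (see also \cite[\S2]{FQ}) The algebra $\K_t$ has three bases $F_t(m)$, $E_t(m)$, $L_t(m)$, indexed by $\M^+$ and consisting of $m$-pointed elements. The only dominant monomial of $F_t(m)$ is $m$. The element $E_t(m)$ is a power of $t^{1/2}$ times the product of the $F_t(Y_{i,p})^{u_{i,p}(m)}$, taken in decreasing order of $p$. The element $L_t(m)$ is bar-invariant and lies in $E_t(m)+\sum_{m'<m}t^{-1}\ZZ[t^{-1}]E_t(m')$. Moreover $L_t(Y_x)=F_t(Y_x)$ specializes to $\chi_q(L(Y_x))$ at $t=1$.
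\item \cite{VV,FHOO1} The structure constants of the basis $(L_t(m))$ have non-negative coefficients.
\end{enumerate}
\end{thm}

The product $t^{-N(m,m')/2}L_t(m)*L_t(m')$ is $mm'$-pointed, by \eqref{AY}. So we can write
\begin{equation}\label{prodt}
L_t(m)*L_t(m')=t^{N(m,m')/2}\sum_{m''\leq mm'}c_{m,m'}^{m''}(t)\,L_t(m''),
\end{equation}
with $c_{m,m'}^{m''}(t)\in\ZZ_{\geq0}[t^{\pm1}]$ and $c_{m,m'}^{mm'}=1$.

\subsection{Quantum seeds}
Let $J$ be convex and bounded above. Define a $J\times J^\ex$-matrix $\widetilde B_J$ by
$$y_x=\prod_{w\in J}(m_w^J)^{b_{wx}}.$$
By \eqref{dual}, its principal part is $b_{wx}=N(y_w,y_x)/2$. Let $\Sigma_J$ be the family $(L_t(m_x^J))_{x\in J}$ together with $\widetilde B_J$. The $L(m_x^J)$ are Kirillov--Reshetikhin modules, and $\widetilde B_J$ encodes the quiver of \cite{HL3}, truncated to $J$.

Call a quantum seed of level $t$ in the skew-field of fractions of $\Y_t$ \emph{canonical} if each cluster monomial of its mutation class is some $L_t(m)$, and specializes at $t=1$ to $\chi_q(L(m))$. Subseeds of canonical seeds are canonical. The next theorem builds on \cite{HL3,Q1,B,KKOP2}. It is the statement for $\Cat^-$, up to a spectral shift.

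\begin{thm}[{\cite[\S\S5--6]{FHOO2}}]\label{FHOO}
If $J=\{(i,p)\in\hI\mid p\leq b\}$, then $\Sigma_J$ is a canonical seed.
\end{thm}

Let $(L_t(m_j))_j$ be the variables of a canonical seed. We call the $m_j$ its \emph{labels}. Comparing highest monomials, we find that $\Lambda_{jl}=N(m_j,m_l)$, and that $X^a=L_t(\prod m_j^{a_j})$ for $a\geq0$. In particular the labels are multiplicatively independent. For an exchangeable index $k$, put
$$m_k^\pm=\prod_jm_j^{[\pm b_{jk}]_+},\qquad \hat y_k=m_k^+/m_k^-.$$
Compatibility reads
\begin{equation}\label{compat}
N(\hat y_k,m_j)=2\delta_{jk}.
\end{equation}
If $m_k'$ is the new label after mutation at $k$, the exchange relation reads
\begin{equation}\label{exct}
L_t(m_k)*L_t(m_k')=t^{N(m_k,m_k^+)/2}L_t(m_k^+)+t^{N(m_k,m_k^-)/2}L_t(m_k^-).
\end{equation}
By \eqref{prodt}, the monomials $m_k^\pm$ are comparable and $m_km_k'$ is the larger of the two. In particular $\hat y_k\in\A$, and mutation does not change the group generated by the labels.

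The following consequence of Theorem \ref{FHOO} is essentially known. The mutation sequence is that of \cite{HL3,FHOO2}; see \cite{KKOP2,Q2,KKOP3} for more general statements. We include a proof adapted to convex sets.

\begin{prop}\label{convexseed}
Let $J'\subset J$ be finite convex sets. Then $\Sigma_J$ is a canonical seed. Up to reindexing, $\Sigma_{J'}$ is a subseed of a seed obtained from $\Sigma_J$ by mutations.
\end{prop}

\begin{proof}
The seed of a window is a subseed of a seed of Theorem \ref{FHOO}, so it is canonical. Every finite convex set lies in a window. Moreover $J'$ is obtained from $J$ by removing one minimal or maximal element at a time. Indeed, if $w\in J\setminus J'$, then by convexity $J'$ has no element above $w$ or no element below $w$. So it suffices to prove the second assertion when $\Sigma_J$ is canonical and $J'=J\setminus\{x_0\}$, with $x_0$ minimal or maximal in $J$. If $x_0$ is minimal, then $\Sigma_{J'}$ is already a subseed of $\Sigma_J$.

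Suppose that $x_0$ is maximal. Let $x_0,\dots,x_\ell$ be the elements of $J$ in its row, with $x_{a+1}=x_a^-$. Put
$$W_a=Y_{x_0}\cdots Y_{x_a},\qquad W_a'=Y_{x_1}\cdots Y_{x_a},\qquad W_0'=1.$$
We claim that after mutating at $x_0,\dots,x_{a-1}$, where $a\leq\ell$, the labels in this row are $W_1',\dots,W_a',W_a,\dots,W_\ell$. Assume this for some $a<\ell$, and let $\eta=y_{x_0}\cdots y_{x_a}$. By \eqref{AY},
$$N(\eta,m)=2\big(u_{x_0}(m)-u_{x_{a+1}}(m)\big).$$
This equals $2$ for $m=W_a$ and $0$ for all other current labels. The labels form a basis of $\M_J$. So \eqref{compat} and Lemma \ref{lattice}(1) give $\hat y_{x_a}=\eta$.

Now $\eta=U_a/(W_{a+1}W_a')$, where $U_a$ is a dominant monomial supported on the other rows. In each such row, $U_a$ is either trivial or a product of consecutive variables with exponent one. In the latter case, the element following the top of this string is $\succ x_0$, so it is not in $J$. Hence $U_a$ is a product of labels $m_w^J$, and $m_{x_a}^-=W_{a+1}W_a'$. As $\eta<1$, the new label is $W_{a+1}W_a'/W_a=W_{a+1}'$. This proves the claim.

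After $\ell$ mutations, the labels are $W_\ell$ and the $m_w^{J'}$ with $w\in J'$. Let $w\in(J')^\ex$. The vertex carrying $m_w^{J'}$ is exchangeable, and $N(y_w,W_\ell)=0$. By \eqref{dual} and Lemma \ref{lattice}(1), the monomial $\hat y$ of this vertex is $y_w$. So $\Sigma_{J'}$ is a subseed.
\end{proof}

\section{Toroidal Grothendieck rings}\label{rings}

Fix an admissible $\sigma$ of level $v$ over $R$. We construct the toroidal Grothendieck ring in $\Y_\sigma$ and its canonical basis.

\subsection{Transfer from one parameter}
Say that $f\in\Y_t$ has \emph{class} $m\in\M$ if $f=\sum_{a\in\A}f_a(t)\,ma$ with $f_a\in\ZZ[t^{\pm1}]$. We then put
$$f^\sigma=\sum_{a\in\A}f_a(v)\,ma\in\Y_\sigma.$$
An $m$-pointed element has class $m$.

\begin{lem}\label{transfer}
If $f$ and $g$ have classes $m$ and $m'$, then $h=t^{-N(m,m')/2}f*g$ has class $mm'$, and $f^\sigma*g^\sigma=\sigma(m,m')\,h^\sigma$.
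\end{lem}

\begin{proof}
For $a,a'\in\A$, the number $e=\frac12\big(N(a,m'a')+N(m,a')\big)$ is an integer by \eqref{AY}. We have
$$t^{N(ma,m'a')/2}=t^{N(m,m')/2}\,t^e,\qquad \sigma(ma,m'a')=\sigma(m,m')\,v^e.\qedhere$$
\end{proof}

\subsection{Flatness and canonical basis}
Let $\K_{i,\sigma}\subset\Y_\sigma$ be the subalgebra generated by the elements \eqref{gens}, and put $\K_\sigma=\bigcap_i\K_{i,\sigma}$. For $J$ convex, let $\K_\sigma(\Cat_J)$ be the subalgebra generated by the $F_t(Y_x)^\sigma$ with $x\in J$. Write $F_\sigma(m)=F_t(m)^\sigma$, and define $E_\sigma(m)$ and $L_\sigma(m)$ in the same way.

\begin{thm}\label{flat}
Each of the families $F_\sigma(m)$, $E_\sigma(m)$, $L_\sigma(m)$, with $m\in\M^+$, is an $R$-basis of $\K_\sigma$. The members indexed by $\M_J^+$ form a basis of $\K_\sigma(\Cat_J)$. We have
\begin{equation}\label{prods}
L_\sigma(m)*L_\sigma(m')=\sigma(m,m')\sum_{m''\leq mm'}c_{m,m'}^{m''}(v)\,L_\sigma(m'').
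\end{equation}
\end{thm}

\begin{proof}
Let $f\in\K_{i,t}$ have a class, and expand it in the basis $E_{i,t}(m)$. These elements are pointed, so the coefficients lie in $\ZZ[t^{\pm1}]$. Hence $f^\sigma$ is a combination of the $E_{i,t}(m)^\sigma$.

By Lemma \ref{transfer}, every product of generators \eqref{gens} in $\Y_\sigma$ is a unit of $R$ times such an $f^\sigma$. Conversely, each $E_{i,t}(m)^\sigma$ is a unit times a product of generators. So the $E_{i,t}(m)^\sigma$ form a basis of $\K_{i,\sigma}$. This has two consequences. First, $F_\sigma(m)\in\K_\sigma$ for all $m\in\M^+$. Second, a maximal monomial of a non-zero element of $\K_{i,\sigma}$ is $i$-dominant.

Let $f\in\K_\sigma$, and let $f_m$ be the coefficient of $m$ in $f$. Then $f-\sum_{m\in\M^+}f_mF_\sigma(m)$ lies in $\K_\sigma$ and has no dominant monomial, so it is zero. Thus the $F_\sigma(m)$ form a basis. The two other families are unitriangular with respect to it.

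Formula \eqref{prods} follows from \eqref{prodt} and Lemma \ref{transfer}. By Lemma \ref{lattice}(2), the three families indexed by $\M_J^+$ have the same span, and this span is a subalgebra. It is generated by the $F_\sigma(Y_x)$ with $x\in J$, since each $E_\sigma(m)$ is a unit times a product of these.
\end{proof}

We call $(L_\sigma(m))$ the \emph{canonical basis}. By \eqref{prods}, the construction commutes with changes of the coefficient ring. For $\sigma=1$ over $\ZZ$ it gives $\K(\Cat_J)$. So $\K_\infty(\Cat_J):=\K_{\sigma_\infty}(\Cat_J)$ is a flat deformation of $\K(\Cat_J)$ in every type.

\begin{rem}
In types $ADE$ these are the rings of \cite[\S5]{FH}, where the generators of $\K_{i,\infty}$ are understood to include the inverses $Y_{j,s}^{-1}$, as in \cite{H}. The elements $F_{\sigma_\infty}(m)$ are their $F_\infty(m)$, since both have $m$ as their only dominant monomial. The elements $L_{\sigma_\infty}(m)$ are bar-invariant. Their transition matrix to the standard basis is the one-parameter Kazhdan--Lusztig matrix evaluated at $v$.
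\end{rem}

\section{Toroidal cluster algebra structure}\label{cluster}

We now prove the first main result, and derive $T$-systems and multi-parameter quantum groups from it and from Theorem \ref{flat}.

\subsection{The toroidal isomorphism}
\begin{thm}\label{main}
Let $\g$ be of any type, let $J\subset\hI$ be convex, and let $\sigma$ be admissible of level $v$ over an integral domain $R$.
\begin{enumerate}
\item The algebra $\K_\sigma(\Cat_J)$ is a toroidal cluster algebra of level $v$. If $J$ is bounded above, an initial seed is $\big((L_\sigma(m_x^J))_{x\in J},\widetilde B_J\big)$.
\item The cluster monomials are elements $L_\sigma(m)$ of the canonical basis. Their labels $m$ do not depend on $\sigma$, and for $\sigma=1$ they are the classes $\chi_q(L(m))$. The labels of each seed form a basis of $\M_J$. Every Kirillov--Reshetikhin module of $\Cat_J$ gives a cluster variable.
\item The algebra $\K_\sigma(\Cat_J)$ is contained in the quantum torus of each seed.
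\end{enumerate}
\end{thm}

\begin{proof}
We work in the skew-field of fractions of $\Y_\sigma$. Assume first that $J$ is finite.

Take a seed in the mutation class of the canonical seed $\Sigma_J$, with labels $m_j$ and matrix $\widetilde B$. The labels form a basis of $\M_J$ and are dominant. If $m$ and $m'$ are products of labels, the sum in \eqref{prodt} has the single term $m''=mm'$. So \eqref{prods} gives
$$L_\sigma(m)*L_\sigma(m')=\sigma(m,m')\,L_\sigma(mm').$$
These elements are linearly independent. Hence the $L_\sigma(m_j)$ generate a quantum torus with bicharacter $\sigma(m_j,m_l)$, in which $X^a=L_\sigma(\prod m_j^{a_j})$ for $a\geq0$. Since $\hat y_k\in\A$, admissibility and \eqref{compat} give $\sigma(\hat y_k,m_j)=v^{\delta_{jk}}$. We thus have a toroidal seed of level $v$.

Put $a^\pm=m_k^\pm/(m_km_k')\in\A$. By \eqref{exct}, the two non-zero constants in the product $L_t(m_k)*L_t(m_k')$ are
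$$c_{m_k,m_k'}^{m_k^\pm}(t)=t^{N(m_k,a^\pm)/2}.$$
Since $\sigma(m_k,m_k')\,v^{N(m_k,a^\pm)/2}=\sigma(m_k,m_k^\pm)$, formula \eqref{prods} becomes
\begin{equation}\label{excs}
L_\sigma(m_k)*L_\sigma(m_k')=\sigma(m_k,m_k^+)\,L_\sigma(m_k^+)+\sigma(m_k,m_k^-)\,L_\sigma(m_k^-).
\end{equation}
This is the toroidal exchange relation \eqref{mutation}. So replacing $L_t$ by $L_\sigma$ commutes with mutation. In particular all toroidal cluster monomials are of the form $L_\sigma(m)$ with $m\in\M_J^+$.

The highest monomial of a Kirillov--Reshetikhin module of $\Cat_J$ is a string in one row. It is a label of $\Sigma_{J'}$, where $J'\subset J$ is the convex hull of the string. By Proposition \ref{convexseed} it is therefore the label of a cluster variable. This applies to the generators $L_\sigma(Y_x)$ of $\K_\sigma(\Cat_J)$, and (1) and (2) follow.

Applied to $\sigma=t^{N/2}$, assertion (1) shows that $L_t(m)$ lies in the quantum cluster algebra for each $m\in\M_J^+$. Fix a seed. By the quantum Laurent phenomenon \cite{BZ}, there is a product $m_0$ of its labels such that $L_t(m)*L_t(m_0)$ is a combination of its cluster monomials. By \eqref{prods} the same holds for $\sigma$. This proves (3).

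For $J$ infinite, let $J_k=\{(i,p)\in J\mid |p|\leq k\}$. By Proposition \ref{convexseed}, any seed in the mutation class of $\Sigma_{J_k}$ is a subseed of a seed in the class of $\Sigma_{J_{k+1}}$. We may therefore choose an increasing chain of seeds, one for each $J_k$, and take its union; compare the chains of $i$-boxes of \cite{KKOP2}. If $J$ is bounded above, the chain $(\Sigma_{J_k})_{k\gg0}$ will do, and its union is $\Sigma_J$. Any finite sequence of mutations of the union takes place in one member of the chain. Since $\K_\sigma(\Cat_J)=\bigcup_k\K_\sigma(\Cat_{J_k})$, all assertions follow from the finite case.
\end{proof}

\begin{cor}\label{mainFH}
Let $J$ be wide.
\begin{enumerate}
\item The unspecialized ring $\K_\infty(\Cat_J)$ is the extension of scalars to $R_\infty$ of a toroidal cluster algebra in the sense of \cite{FH}, with exactly $r(\g)$ independent parameters.
\item The ring $\K_{\sigma_{\mathrm{univ}}}(\Cat_J)$ is a toroidal cluster algebra in the same sense, with $1+\binom{\varrho}{2}$ independent parameters.
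\end{enumerate}
\end{cor}

\begin{proof}
In both cases the values of $\sigma$ generate a free abelian group of the stated rank, and $v$ belongs to a basis of it (Theorem \ref{count} and Proposition \ref{universal}). So this group has a basis $\tau_1^{1/2},\dots,\tau_r^{1/2}$ whose product is $v$. Apply Theorem \ref{main} over its group ring, and use Remark \ref{FHseed}. By Proposition \ref{universal}, the values of $\sigma$ on the labels of any seed generate the whole group. Hence the matrices $\Lambda_a$ are linearly independent.
\end{proof}

\begin{rem}
The main theorem of \cite{FH} is the case of $\Cat_1$ in types $ADE$, for the specialization $t_a\mapsto1$ ($a>0$), $t_{-2k}\mapsto t_{-2}$ ($k\geq1$). It is phrased there with truncated characters, which generate an isomorphic ring. As noted in \cite[\S6]{FH}, most of the original parameters $t_a$ do not give compatible pairs, because the corresponding product $\widetilde B^T\Lambda$ vanishes. The choice of the $\tau_a$ above removes this obstruction. In type $A_4$ we have $r(\g)=3$, which accounts for the commutation factor that is lost in the $A_4$ example of \cite[\S6]{FH}.
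\end{rem}

\subsection{Toroidal $T$-systems}
Fix $(i,p)\in\hI$ and $k\geq1$. Write $d=d_i$ and
$$m_{k,p}=\prod_{l=0}^{k-1}Y_{i,p+2ld},\qquad W=m_{k-1,p+2d}\,m_{k+1,p},\qquad U=W\prod_{l=1}^{k}y_{i,p+2ld}.$$

\begin{cor}
In every type, and for every admissible $\sigma$,
$$L_\sigma(m_{k,p})*L_\sigma(m_{k,p+2d})=\sigma(m_{k,p},W)\,L_\sigma(W)+\sigma(m_{k,p},U)\,L_\sigma(U).$$
Moreover $L_\sigma(W)$ and $L_\sigma(U)$ are normalized products of quasi-commuting Kirillov--Reshetikhin classes.
\end{cor}

\begin{proof}
Take a large window in which $x_0=(i,p+2kd)$ is maximal. In the proof of Proposition \ref{convexseed}, the mutation at $x_{k-1}$ exchanges $m_{k,p+2d}$ and $m_{k,p}$, and its two monomials are $W$ and $U_{k-1}=U$. Apply \eqref{excs} to the inverse mutation.
\end{proof}

For $\mathfrak{sl}_2$ we have $U=1$, and we recover the $T$-system of \cite[\S5]{FH}.

\subsection{Multi-parameter quantum groups}
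Let $\mathcal Q$ be a Q-datum for $\g$. Let $(\mathsf c_{ab})$ be the Cartan matrix of its simply-laced Dynkin diagram, which has $\varrho$ vertices. By \cite{HL2,FHOO1}, the algebra $\K_t(\Cat_{\mathcal Q})\otimes\QQ(t^{1/2})$ is presented by certain fundamental classes $L_t(Y_{x_a})$, $1\leq a\leq\varrho$, subject to the quantum Serre relations for $(\mathsf c_{ab})$. The next statement extends the main theorem of \cite{TZ} to all types, all Q-data and all parameters.

\begin{cor}
Let $R$ be a field of characteristic zero, and let $\sigma$ be admissible with $v$ transcendental over $\QQ$. Put
$$q_{ab}=v^{\,\mathsf c_{ab}-N(Y_{x_a},Y_{x_b})}\,\sigma(Y_{x_a},Y_{x_b})^2.$$
Then $\K_\sigma(\Cat_{\mathcal Q})$ is presented by the generators $e_a=L_\sigma(Y_{x_a})$ and the relations
\begin{align*}
e_ae_b-q_{ab}\,e_be_a&=0&&(\mathsf c_{ab}=0),\\
e_a^2e_b-(1+q_{aa})q_{ab}\,e_ae_be_a+q_{aa}q_{ab}^2\,e_be_a^2&=0&&(\mathsf c_{ab}=-1).
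\end{align*}
It is therefore the positive part of the multi-parameter quantum group of \cite{PHR}. If $R$ is algebraically closed, every matrix with $q_{aa}=v^2$ and $q_{ab}q_{ba}=v^{2\mathsf c_{ab}}$ occurs.
\end{cor}

\begin{proof}
We may extend $R$ so that it contains $v^{1/2}$. The bicharacter $\beta=\sigma\,v^{-N/2}$ factors through $\M/\A$. By \eqref{prodt} and \eqref{prods}, $\K_\sigma(\Cat_{\mathcal Q})$ is the twist by $\beta$ of the $\M/\A$-graded algebra $\K_t(\Cat_{\mathcal Q})\otimes R$. Such a twist rescales each word in homogeneous generators, and carries a homogeneous presentation to a presentation. With $\mu=\beta(Y_{x_a},Y_{x_b})^2=v^{-\mathsf c_{ab}}q_{ab}$, the Serre relations become
$$e_ae_b=\mu\,e_be_a,\qquad e_a^2e_b-(v+v^{-1})\mu\,e_ae_be_a+\mu^2e_be_a^2=0.$$
These are the stated relations.

The degrees of the $\varrho$ generators generate all degrees occurring in $\K_t(\Cat_{\mathcal Q})$. By Lemma \ref{lattice}(3) they therefore form a basis of $\M/\A\simeq\ZZ^\varrho$. So the values $\beta(Y_{x_a},Y_{x_b})$ for $a<b$ can be prescribed freely.
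\end{proof}

\section{Rigidity}\label{rigidity}

In this section we forget about quantum tori. We start from an abstract algebra whose multiplication table has the same shape as that of the Grothendieck ring, and we show that it is one of the $\K_\sigma$.

\subsection{Deformations of the fusion rules}
Let $\Bbbk$ be an algebraically closed field. Let $J$ be wide, and assume that $J^\ex$ is connected for the graph in which $x$ and $w$ are joined when $N(y_x,y_w)\neq0$. This holds for $\Cat_\ZZ$, for $\Cat^-$, and for $\Cat_\ell$ with $\ell\geq1$.

Let $\mathbb B=([m])_{m\in\M_J^+}$ be one of the following two bases of $\K(\Cat_J)$:
$$\mathbb B_{\mathrm{simple}}=\big(\chi_q(L(m))\big),\qquad \mathbb B_{\mathrm{can}}=\big(L_t(m)|_{t=1}\big).$$
They coincide in types $A,B,C,D,E$ \cite{N,FHOO1,FQ}, and conjecturally in all types \cite{H}. Write $[m][m']=\sum\kappa_{m,m'}^{m''}[m'']$. We only use two properties, which both bases have in all types. First, $\mathbb B$ contains the cluster monomials, by Theorem \ref{main}(2). Second, $\kappa_{m,m'}^{mm'}=1$, and $\kappa_{m,m'}^{m''}=0$ unless $m''\leq mm'$.

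\begin{defi}
A \emph{deformation of the fusion rules} of $\mathbb B$ is an associative unital $\Bbbk$-algebra $K$ with a basis $(\bas m)_{m\in\M_J^+}$, such that $\bas 1=1$ and the coefficient of $\bas{m''}$ in $\bas m\bas{m'}$ is zero if $\kappa_{m,m'}^{m''}=0$, and non-zero if $\kappa_{m,m'}^{m''}=1$.
\end{defi}

For example, suppose that the $\kappa_{m,m'}^{m''}$ are the values at $1$ of structure constants which are Laurent polynomials with non-negative coefficients, in any number of variables. Any specialization of these variables in $\Bbbk^\times$ then gives a deformation of the fusion rules.

Call two deformations \emph{equivalent} if some algebra isomorphism between them sends $\bas m$ to a multiple of $\bas m$ whenever $[m]$ is a cluster monomial.

\begin{thm}\label{rigid}
\begin{enumerate}
\item Let $K$ be a deformation of the fusion rules of $\mathbb B_{\mathrm{simple}}$ or of $\mathbb B_{\mathrm{can}}$. There are an admissible $\sigma$ over $\Bbbk$ and an isomorphism $K\simeq\K_\sigma(\Cat_J)$ which sends $\bas m$ to a multiple of $L_\sigma(m)$ for every cluster monomial $[m]$.
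\item Conversely, for every admissible $\sigma$ over $\Bbbk$, the algebra $\K_\sigma(\Cat_J)$ with its canonical basis is a deformation of the fusion rules of $\mathbb B_{\mathrm{can}}$.
\item The restriction of $\sigma^2$ to $\M_J$ is a complete invariant of the equivalence class. The equivalence classes of deformations of the fusion rules of $\mathbb B_{\mathrm{can}}$ are parametrized by $(\Bbbk^\times)^{1+\binom{\varrho}{2}}$.
\end{enumerate}
\end{thm}

\subsection{Proof of the classification}
We prove (1) in six steps.

\smallskip
\emph{Step 1: the commutation bicharacter.}
Let $c(m,m')\in\Bbbk^\times$ be the coefficient of $\bas{mm'}$ in $\bas m\bas{m'}$. All other terms of this product are indexed by smaller monomials. So associativity shows that $c$ is a $2$-cocycle on the commutative monoid $\M_J^+$. Hence $\lambda(m,m')=c(m,m')/c(m',m)$ is bimultiplicative, and it extends to an alternating bicharacter on $\M_J$. Refining $\leq$ to a total order compatible with multiplication, and taking leading terms, we also see that $K$ is a domain.

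If $[m]$ and $[m']$ are cluster monomials of the same seed, then $[m][m']=[mm']$. So
\begin{equation}\label{qcomm}
\bas m\bas{m'}=c(m,m')\bas{mm'}=\lambda(m,m')\bas{m'}\bas m .
\end{equation}
Similarly, each classical exchange relation gives
\begin{equation}\label{exck}
\bas{m_k}\bas{m_k'}=\alpha^+\bas{m_k^+}+\alpha^-\bas{m_k^-},\qquad\alpha^\pm\in\Bbbk^\times.
\end{equation}

\smallskip
\emph{Step 2: $\lambda$ is the square of an admissible bicharacter.}
For $j\neq k$, formula \eqref{qcomm} applies to $m_j$ and each of the four monomials in \eqref{exck}. Move $\bas{m_j}$ across both sides of \eqref{exck} and cancel it. This gives
$$\lambda(m_j,m_k^+)=\lambda(m_j,m_km_k')=\lambda(m_j,m_k^-),$$
that is, $\lambda(\hat y_k,m_j)=1$.

Apply this to the seed $\Sigma_{J'}$, where $J'\subset J$ is finite and convex, and to $x\in(J')^\ex$. By \eqref{dual} there is $\vartheta_x\in\Bbbk^\times$ such that
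$$\lambda(y_x,m)=\vartheta_x^{N(y_x,m)/2}\qquad\text{for all }m\in\M_{J'}.$$
Here $\vartheta_x=\lambda(y_x,Y_x)$ does not depend on $J'$. So the formula holds for all $x\in J^\ex$ and $m\in\M_J$. For $x,w\in J^\ex$ we deduce
$$1=\lambda(y_x,y_w)\lambda(y_w,y_x)=(\vartheta_x/\vartheta_w)^{N(y_x,y_w)/2}.$$
The exponent is $u_x(y_w)-u_{x^-}(y_w)$, which lies in $\{0,\pm1\}$. By connectedness, all $\vartheta_x$ are equal to some $\vartheta$.

Let $S\subset J$ be as in Lemma \ref{lattice}(3), so that $\M_J=(\A\cap\M_J)\times\M_S$. Choose $v$ with $v^2=\vartheta$, and an alternating bicharacter on $\M_S$ whose square is the restriction of $\lambda$. Proposition \ref{universal} gives an admissible $\sigma$ with $\sigma^2=\lambda$ on $\M_J$.

\smallskip
\emph{Step 3: the Laurent phenomenon in $K$.}
Let $\Sigma$ be a seed. By \eqref{qcomm}, the elements $\bas m$ indexed by its cluster monomials span a skew polynomial ring $P_\Sigma\subset K$, which is an Ore domain. Let $m\in\M_J^+$. By Theorem \ref{main}(3) for the trivial bicharacter, there is a cluster monomial $[m_0]$ of $\Sigma$ such that $[m][m_0]$ is a combination of cluster monomials of $\Sigma$. These belong to $\mathbb B$. So the vanishing condition gives $\bas m\bas{m_0}\in P_\Sigma$.

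It follows that $K$ is a right Ore domain with the same skew-field of fractions $\mathcal F$ as $P_\Sigma$. Moreover $K$ lies in the quantum torus $\T_\Sigma\subset\mathcal F$ generated by the $\bas{m_j}^{\pm1}$.

\smallskip
\emph{Step 4: normalization of one seed.}
Fix a seed $\Sigma_0$, with labels $m_j$, and write $X_j=L_\sigma(m_j)$. Since $\lambda=\sigma^2$, any scalars $\gamma_j\in\Bbbk^\times$ give an isomorphism $\bas{m_j}\mapsto\gamma_jX_j$ from $\mathcal F$ onto the skew-field of fractions of $\K_\sigma(\Cat_J)$. By \eqref{exck}, the image of $\bas{m_k'}$ is a non-zero multiple of
$$\delta_k\Big(\prod_j\gamma_j^{b_{jk}}\Big)X^{-e_k+[b_k]_+}+X^{-e_k+[-b_k]_+},$$
where $\delta_k\in\Bbbk^\times$ does not depend on the $\gamma_j$.

The columns $b_k$ are linearly independent by \eqref{compat}, and the group $\Bbbk^\times$ is divisible. So we can choose the $\gamma_j$ such that $\delta_k\prod_j\gamma_j^{b_{jk}}=1$ for all $k$. We use this choice to identify the two skew-fields.

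Call a seed \emph{good} if $\bas m$ is proportional to $L_\sigma(m)$ for each of its labels $m$. Then $\Sigma_0$ and all its one-step mutations are good.

\smallskip
\emph{Step 5: all seeds are good.}
Suppose that $\Sigma$ and all its one-step mutations are good, and let $\Sigma'=\mu_k\Sigma$. It suffices to prove that $\mu_j\Sigma'$ is good for each exchangeable $j\neq k$. Let $m$ be the new label of $\mu_j\Sigma'$.

Let $X_j$ be the $j$-th toroidal variable of $\Sigma$, which is also that of $\Sigma'$. Let $X_+$ and $X_-$ be the two cluster monomials of $\Sigma'$ in the exchange relation at $j$. Since $\Sigma'$ is good, \eqref{exck} and \eqref{excs} show that $\bas m$ and $L_\sigma(m)$ both lie in the plane spanned by $X_j^{-1}*X_+$ and $X_j^{-1}*X_-$. Since $\mu_j\Sigma$ is good, Step 3 and Theorem \ref{main}(3) show that they both lie in $\T=\T_{\mu_j\Sigma}$.

Suppose that they are not proportional. Then the whole plane lies in $\T$. The monomials $X_+$ and $X_-$ have no variable in common, so one of them does not involve the $k$-th variable of $\Sigma'$. This one is a monomial in variables with indices different from $j$ and $k$, and so it is a unit of $\T$. It follows that $X_j^{-1}\in\T$. But by the exchange relation between $\Sigma$ and $\mu_j\Sigma$, the element $X_j$ is a sum of two distinct monomials of $\T$, and so it is not a unit. This contradiction shows that $\mu_j\Sigma'$ is good.

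\smallskip
\emph{Step 6: conclusion.}
Each $Y_x$ with $x\in J$ is a label, so $\bas{Y_x}$ is proportional to $L_\sigma(Y_x)$. The $L_\sigma(Y_x)$ generate $\K_\sigma(\Cat_J)$. The $\bas{Y_x}$ generate $K$. Indeed, their product along the factors of $m$ is a non-zero multiple of $\bas m$ plus terms indexed by smaller dominant monomials, and we conclude by induction. Hence $K=\K_\sigma(\Cat_J)$ inside $\mathcal F$. The assertion on cluster monomials follows from Step 5 and \eqref{qcomm}. This proves (1).

\smallskip
For (2), the structure constants of $\mathbb B_{\mathrm{can}}$ are the integers $c_{m,m'}^{m''}(1)$. By positivity, $c_{m,m'}^{m''}(t)$ is zero if this integer is $0$, and is a power of $t$ if it is $1$. We conclude by \eqref{prods}.

For (3), an equivalence preserves the commutation factors within a seed. The labels of a seed generate $\M_J$, so it preserves $\lambda$. Conversely, if two deformations have the same $\lambda$, we may choose the same $\sigma$ for both in Step 2, and (1) shows that they are equivalent. Finally, $\lambda$ is determined by $\vartheta$ and by its restriction to $\M_S$. By (2) and Proposition \ref{universal}, these $1+\binom\varrho2$ scalars are arbitrary. \qed

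\section{Further possible developments}\label{further}

We end with the points that our results leave open.

\subsection{Types $F_4$ and $G_2$}
Theorem \ref{main} and Theorem \ref{rigid}(1) are unconditional in all types. In types $F_4$ and $G_2$, parts (2) and (3) of Theorem \ref{rigid} are proved for $\mathbb B_{\mathrm{can}}$ only. They would hold for the classes of simple modules if Hernandez's conjecture $\mathbb B_{\mathrm{simple}}=\mathbb B_{\mathrm{can}}$ were known in these two types.

\subsection{Uniqueness of the basis}
Theorem \ref{rigid} determines the algebra, and the basis elements attached to cluster monomials up to scalars. It says nothing about the other basis elements. We do not know whether positivity and bar-invariance force them to be the $L_\sigma(m)$.

\subsection{Other categories}
The passage from \eqref{exct} to \eqref{excs} applies to any canonical seed. It can therefore be used for other quantum seeds made of $(q,t)$-characters, such as those attached to positive braids in \cite{KKOP3}. Extending the classification to those categories would require an analogue of Lemma \ref{lattice}.

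\end{document}
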